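\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Exact Critical Coupling between the Turbulent States of Miscible Two-Component Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of shaken miscible Bose-Einstein condensates show a coupled and a decoupled turbulent state, separated by a critical interaction ratio $\gamma=g_{12}/g$ that has been known only numerically. We derive this transition from the wave kinetic equation. For every isotropic cascade in a trap of finite depth, the coupled state has a single stability threshold, which lies in $[1-1/\sqrt2,1)$. In an unbounded Kolmogorov-Zakharov inertial range the threshold is universal, the same with or without a condensate, and has a closed form equal to $0.6725$. We also prove that a steady cascade has only two options: the components are perfectly correlated, or their correlation vanishes at large wave number. Counter-oscillating forcing allows only the second. The density separation parameter of the decoupled state is an explicit function of the condensate fraction and tends to $1/\sqrt3$ for a wide cascade.
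\end{abstract}

\maketitle

\section{Introduction}
Atomic Bose-Einstein condensates (BECs) allow controlled tests of universal laws far from equilibrium. Shaking a box trap produces a steady cascade with a power-law momentum distribution \cite{Navon2016,Navon2019}. For waves shorter than the healing length, wave turbulence theory \cite{ZLF,Nazarenko} predicts the Kolmogorov-Zakharov (KZ) spectrum $k^{-3}$ on a strong condensate \cite{Zhu2024}, and $k^{-3}\ln^{-1/3}(k/k_f)$ without one \cite{Zhu2023}. Here $k_f$ is the forcing wave number.

A mixture raises the further question of whether its components move together. Doki and Tsubota \cite{Doki2025} simulated two miscible BECs in a shaken box and found two steady states. Their density separation parameter is $0$ in the coupled state and about $0.5$ in the decoupled state. Under in-phase shaking, the coupled state appeared once $\gamma=g_{12}/g$ exceeded a value between $0.5$ and $0.6$. Out-of-phase shaking always gave the decoupled state. They suggested that mutual friction due to vortices \cite{Takeuchi2010} causes the coupling, and they obtained the value $\sqrt{4/\pi-1}=0.523$ by assuming independent densities with a half-Gaussian distribution.

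Multi-component kinetic equations have been applied to condensation in mixtures \cite{Salman2009}, to strong turbulence with equal couplings \cite{Rosenhaus2025}, and to the polarization of light in one dimension \cite{Zanaglia2026}. To our knowledge, no theory has determined the critical coupling or explained why only two states occur.

In this study, we answer both questions for weak turbulence. We treat the coupled state as a synchronized state and examine its transverse stability \cite{Fujisaka1983}. The perturbation obeys a linear kinetic equation of the kind used for weak-coupling chaos \cite{Stanford2016}. In the KZ range, its threshold is the best constant of a Hardy inequality, which gives
\begin{equation}
\gamma_*=1-\sqrt{\frac{\sqrt2\,\Gamma(3/4)^2-\sqrt\pi}{\Gamma(3/4)^2+\sqrt\pi}}\simeq0.6725 .
\label{eq:main}
\end{equation}
We then classify the steady cascades of the nonlinear equation and compute their separation parameter. The kinetic equation is obtained by the standard weak-turbulence closure. Results 1--3 below are proved for that equation, and not for the strongly nonlinear Gross-Pitaevskii (GP) dynamics.

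\section{Methods}
We start from the dimensionless GP equations
\begin{equation}
i\partial_t\psi_j=\left(-\nabla^2+V_j+g|\psi_j|^2+\gamma g|\psi_{3-j}|^2\right)\psi_j
\end{equation}
in three dimensions, with $j=1,2$, equal populations, and $0\le\gamma\le1$. Put $a=(\psi_1+\psi_2)/\sqrt2$, $b=(\psi_1-\psi_2)/\sqrt2$, and $V_\pm=(V_1\pm V_2)/2$. Then
\begin{align}
i\partial_tb={}&(-\nabla^2+V_+)b+V_-a\nonumber\\
&+g\Big[\frac{1+\gamma}2|b|^2b+|a|^2b+\frac{1-\gamma}2a^2b^*\Big],
\label{eq:b}
\end{align}
and $a$ obeys the same equation with $a\leftrightarrow b$. Co-oscillating flow has $V_-=0$, so the coupled state $b=0$ is invariant. In counter-oscillating flow, the term $V_-a$ feeds $b$ directly. The separation parameter is $\sqrt{\langle m^2\rangle}$, where
\begin{equation}
m=\frac{|\psi_1|^2-|\psi_2|^2}{|\psi_1|^2+|\psi_2|^2}=\frac{2\,{\rm Re}(a^*b)}{|a|^2+|b|^2}.
\end{equation}

Let $n(\omega)$ and $f(\omega)$, with $\omega=k^2$, be the isotropic occupation numbers of $a$ (density waves) and $b$ (spin waves). We take the statistics to be homogeneous and symmetric under exchange of the components, so that $\langle a_{\bm k}b^*_{\bm k}\rangle=0$. We use the short-wave approximation, in which mean-field shifts are negligible compared with $\omega$. The drive acts at large scales and enters only as a source. A trap of depth $\omega_D$ imposes $n=f=0$ for $\omega>\omega_D$.

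In the random-phase closure \cite{ZLF,Nazarenko}, a term $\lambda X^*YZ$ in Eq.~(\ref{eq:b}) gives a collision integral with prefactor $2\pi\lambda^2$ if the fields $Y$ and $Z$ differ, and $4\pi\lambda^2$ if they coincide. After the usual angular integration \cite{Zhu2023}, and with time in units of $32\pi^3/g^2$, we obtain
\begin{align}
\sqrt\omega\,\partial_tf={}&\tfrac12(1+\gamma)^2\,\cC[f,f;f,f]+\cC[f,n;f,n]\nonumber\\
&+\tfrac12\kappa\,\cC[f,f;n,n],\qquad \kappa=(1-\gamma)^2,
\label{eq:wke}
\end{align}
and the same equation with $n\leftrightarrow f$. Here
\begin{equation}
\cC[p,q;r,s]=\!\int\! S\,[(p+q_1)r_2s_3-pq_1(r_2+s_3)]\,\dd\omega_2\dd\omega_3,
\label{eq:C}
\end{equation}
where $p=p(\omega)$, $q_1=q(\omega_1)$, and so on. The domain is $\omega_1=\omega_2+\omega_3-\omega\ge0$, and $S=\min(\omega,\omega_1,\omega_2,\omega_3)^{1/2}$. As a check, the three weights in Eq.~(\ref{eq:wke}) add up to $2+\gamma^2$, which is the weight for two uncorrelated components.

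We choose the relative phase so that a uniform condensate of density $\rho\ge0$ lies in $a$. It is included as a zero-frequency part of $n$ \cite{Zhu2024}, by replacing $\sqrt y\,n(y)\dd y$ with
\begin{equation}
\cN(\dd y)=\nu\,\delta(y)\dd y+\sqrt y\,n(y)\dd y,\qquad\nu=4\pi^2\rho .
\label{eq:N}
\end{equation}
For a dominant condensate, only the collision terms proportional to $\nu$ are kept. We call this the \emph{three-wave model}; in the formulas below it amounts to $\cN(\dd y)=\nu\delta(y)\dd y$.

\section{Results}
In the coupled state $f=0$, and $n$ is a steady solution of the single-component equation. Linearizing Eq.~(\ref{eq:wke}) in $f$ gives $\sqrt\omega\,\partial_tf=\cL f$, where
\begin{equation}
\cL f(\omega)=\int_0^\infty\big[J\,(f'-f)+\kappa K\,(f'+f)\big]\dd\omega'
\label{eq:lin}
\end{equation}
and $f'=f(\omega')$. Taking $y$ to be the smaller frequency of the two density waves, the kernels are
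\begin{align}
J(\omega,\omega')&=\int\cN(\dd y)\,w_y(\omega_<)\,n(y+|\omega-\omega'|),\\
K(\omega,\omega')&=\int_{2y<\omega+\omega'}\cN(\dd y)\,w_y(\omega_<)\,n(\omega+\omega'-y).
\end{align}
Here $\omega_<=\min(\omega,\omega')$, $w_y(\omega)=\min(1,\sqrt{\omega/y})$, and $w_0=1$.

The two kernels describe competing processes. Through $J$, density waves scatter spin waves and eventually expel them from the trap. Through $K$, two density waves turn into two spin waves. Only the second process depends on $\gamma$, and it weakens as $\gamma\to1$. Stronger repulsion therefore favors the coupled state even in the absence of vortices.

Both kernels are symmetric, so $E=\frac12\int\sqrt\omega f^2\dd\omega$ satisfies
\begin{gather}
\frac{\dd E}{\dd t}=Q[f]=\kappa B[f]-D[f],\\
D=\frac12\iint J\,(f-f')^2,\quad B=\frac12\iint K\,(f+f')^2 .
\end{gather}
We call the coupled state \emph{stable} if $Q\le0$ for all $f$, in which case $E$ never increases. Otherwise there is a seed with $Q>0$, which can be taken nonnegative because $Q[|f|]\ge Q[f]$. Symmetry of $\cL$ and the Cauchy-Schwarz inequality give $E\ddot E\ge\dot E^2$, so this seed grows at least exponentially.

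Anisotropic seeds do not change the threshold. Replacing such a seed by its root mean square over each sphere preserves $E$. By the triangle inequality, it cannot increase $D$ or decrease $B$.

\medskip
\noindent\textbf{Result 1 (single threshold).} \emph{Let $n\ge0$ be any nonzero integrable spectrum in a trap of finite depth, with any $\nu\ge0$. The coupled state is stable if and only if $\gamma\ge\gamma_c$, where}
\begin{equation}
(1-\gamma_c)^2=\inf_f\frac{D[f]}{B[f]},\qquad 1-\frac1{\sqrt2}\le\gamma_c<1 .
\label{eq:var}
\end{equation}

The variational formula follows from $Q=\kappa B-D$. For the bounds, we group the terms by the frequencies $y<z$ of the two density waves:
\begin{align}
D&=\int\!\cN(\dd y)\!\int_y^\infty\! n(z)D_{yz}\,\dd z,\nonumber\\
D_{yz}&=\int_0^\infty w_y(\omega)[f(\omega+z-y)-f(\omega)]^2\dd\omega .
\label{eq:pair}
\end{align}
The form $B$ has the same representation with
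\begin{equation}
B_{yz}=\frac12\int_0^{y+z}w_y(\omega_<)[f(\omega)+f(\omega')]^2\dd\omega,
\label{eq:pairB}
\end{equation}
where $\omega'=y+z-\omega$. Take $f=1$ on $(0,\omega_D)$. For $z<\omega_D$, the integrand of $D_{yz}$ is supported on $\omega_D-z+y<\omega<\omega_D$, where $w_y=1$. Hence $D_{yz}=z-y$. The interval $y<\omega<z$ alone contributes $2(z-y)$ to $B_{yz}$. Thus $D/B\le1/2$, which is the lower bound on $\gamma_c$. The bound $\gamma_c<1$ is proved in Sec.~\ref{s:pos} of the Supplemental Material.

Multiplying $n$ and $\cN$ by constants does not change Eq.~(\ref{eq:var}). In the three-wave model, and also when $\nu=0$, the drive therefore affects $\gamma_c$ only through the shape of the spectrum.

We next consider an unbounded inertial range,
\begin{equation}
n(\omega)=\omega^{-1-\alpha}\ell(\omega),\qquad \tfrac12\le\alpha<1 .
\label{eq:tail}
\end{equation}
We assume that $\cN$ and $\ell$ are bounded on bounded intervals, and that $\ell$ is slowly varying: $\ell(c\omega)/\ell(\omega)\to1$ as $\omega\to\infty$ for each $c>0$. Both KZ spectra have $\alpha=1/2$. Define $\gamma_*(\alpha)=1-\sqrt{d_\alpha/b_\alpha}$, with
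\begin{align}
\alpha\,d_\alpha&=\frac{2^{1-\alpha}}{\sqrt\pi}\,\Gamma\Big(1-\frac\alpha2\Big)\Gamma\Big(\frac{1+\alpha}2\Big)-1,\nonumber\\
\alpha\,b_\alpha&=1+\Gamma\Big(\frac{1+\alpha}2\Big)^2\Big/\,\Gamma(\alpha).
\label{eq:db}
\end{align}
For $\alpha=1/2$, this is Eq.~(\ref{eq:main}).

\medskip
\noindent\textbf{Result 2 (universal threshold).} \emph{For the spectrum (\ref{eq:tail}), with or without a condensate:}

\emph{(i) If $\gamma<\gamma_*(\alpha)$, the coupled state is unstable. There are growing seeds supported above any given frequency.}

\emph{(ii) If $\gamma>\gamma_*(\alpha)$, there is a frequency $\Omega$ such that $Q[f]\le0$ for all $f$ supported above $\Omega$.}

\emph{(iii) In the three-wave model with nondecreasing $\ell$, the coupled state is stable if and only if $\gamma\ge\gamma_*(\alpha)$.}

\medskip
The proof is in Secs.~\ref{s:hardy} and \ref{s:univ}. Its core is the three-wave model with $\ell$ constant, where stability means
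\begin{equation}
\iint\frac{(f-f')^2}{|\omega-\omega'|^{1+\alpha}}\ge\kappa\iint\frac{(f+f')^2}{(\omega+\omega')^{1+\alpha}} .
\label{eq:hardy}
\end{equation}
The best constant is $\kappa=d_\alpha/b_\alpha$, and the marginal spin spectrum is $f\propto\omega^{-(1-\alpha)/2}$. The same constant appears without a condensate because the low-frequency particles of the cascade then play its role.

Part (iii) applies to the KZ spectrum $k^{-3}$ and to versions of it that are flattened at small $k$. For all of them $\gamma_c$ is exactly $0.6725\ldots$, and the marginal spectrum of the pure power law is $k^{-1/2}$. For other spectra, part (ii) shows that an instability above $\gamma_*$ must involve the large scales.

Part (i) extends to deep traps. Suppose that the trapped spectra converge pointwise to (\ref{eq:tail}) as $\omega_D\to\infty$, at fixed $\nu$, and stay below a constant multiple of it. Dominated convergence for a fixed growing seed then gives $\liminf\gamma_c\ge\gamma_*(\alpha)$.

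The threshold simulated in Ref.~\cite{Doki2025} lies within the bounds of Result 1 and below $\gamma_*$. That simulation has a short inertial range, roughly $1<\omega<64$. For a $k^{-3}$ spectrum confined to this window, a linear trial function gives $\gamma_c>0.589$ in the three-wave model (Sec.~\ref{s:window}), at the upper end of the simulated interval. This is a one-sided estimate and not a quantitative test, since the simulated large scales are strongly nonlinear. The threshold is also sensitive to the slope: the reported $k^{-3.5}$, if it persisted to arbitrarily large $k$, would give $\gamma_*(3/4)\simeq0.843$.

We now turn to the nonlinear equation (\ref{eq:wke}). The correlation between the components at frequency $\omega$ is
\begin{equation}
c(\omega)=\frac{\langle\psi_{1\bm k}\psi_{2\bm k}^*\rangle}{\langle|\psi_{1\bm k}|^2\rangle}=\frac{n-f}{n+f}.
\end{equation}

\noindent\textbf{Result 3 (only two states).} \emph{Let $n,f\ge0$ be integrable, with $\cN\ne0$, and let the right-hand side of Eq.~(\ref{eq:wke}) vanish for all large $\omega$. Suppose that $n$ and $f$ are $O(\omega^{-3/2})$ and that their derivatives are $O(\omega^{-5/2})$. Then either $f=0$ almost everywhere, or}
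\begin{equation}
n-f=O(\omega^{-2}\ln\omega).
\label{eq:lock}
\end{equation}

The reason is that any population of spin waves converts fast density waves into fast spin waves and back. In Sec.~\ref{s:two} we show that the right-hand side of Eq.~(\ref{eq:wke}) equals
\begin{equation}
(1+\kappa)M\,(n-f)+O(\omega^{-2}\ln\omega),
\label{eq:M}
\end{equation}
where $M=\int\dd x\,f(x)\int\cN(\dd y)\,w_y(x)$. Since $M>0$ unless $f=0$, the result follows.

If $n+f$ has a KZ tail, then either $c=1$ at every scale, or $c$ decays at least as fast as $1/k$, up to logarithms. No partial correlation survives at large $k$, and both spectra inherit the KZ exponent in the second case. Counter-oscillating forcing injects spin waves and excludes $f=0$, so it selects the decoupled state for every $\gamma$.

Finally, we compute the separation parameter. At leading order in weak turbulence, $a-\sqrt\rho$ and $b$ are independent circular Gaussian variables. Their variances are $\sigma_n=\int\sqrt\omega\,n\,\dd\omega/4\pi^2$ and the corresponding integral $\sigma_f$. The coupled state has $m=0$. For equipartition, $\sigma_n=\sigma_f$, we find (Sec.~\ref{s:sep})
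\begin{equation}
\langle m^2\rangle=2\int_0^1(1-u)(1-2u)\,e^{-\mu u}\dd u,\quad\mu=\frac{2\theta}{1-\theta},
\label{eq:m2}
\end{equation}
where $\theta=\rho/(\rho+\sigma_n+\sigma_f)$ is the condensate fraction.

The parameter $\sqrt{\langle m^2\rangle}$ decreases with $\theta$, but slowly at first. It equals $0.577$, $0.545$, and $0.495$ at $\theta=0$, $1/2$, and $2/3$. Values near $0.5$ thus occur over a broad range of conditions, and $0.523$ corresponds to $\theta\simeq0.59$.

A universal value emerges for a wide cascade. Cut off a decoupled KZ solution at $\omega_D$ and let $\omega_D\to\infty$ at fixed $\rho$. Then $\sigma_n+\sigma_f$ diverges, while $\sigma_n-\sigma_f$ stays bounded by Eq.~(\ref{eq:lock}). Hence $\sigma_f/\sigma_n\to1$ and $\theta\to0$, so that
\begin{equation}
\sqrt{\langle m^2\rangle}\to1/\sqrt3 .
\end{equation}
This is the value familiar from unpolarized Gaussian light \cite{Barakat1987}.

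\section{Conclusion}
We have derived the transition between coupled and decoupled turbulence from wave kinetics. It results from competition between the creation of spin waves in pairs and their removal by the cascade. The threshold is unique for every trapped isotropic spectrum and takes the universal value (\ref{eq:main}) in an unbounded KZ range. Steady cascades are either fully correlated or uncorrelated at small scales, and their separation parameters tend to $0$ and $1/\sqrt3$.

The theory makes a testable prediction. Co-oscillating flow at $\gamma=0.6$, which stayed coupled in Ref.~\cite{Doki2025}, should decouple if the weakly nonlinear inertial range is made wide enough.

Two questions remain open. Our equation omits long-wavelength phonons and vortices, which may shift the threshold in small or strongly driven systems. In addition, Result 3 classifies steady states but does not prove their existence or convergence to them.

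\begin{thebibliography}{99}
\bibitem{Navon2016} N. Navon, A. L. Gaunt, R. P. Smith, and Z. Hadzibabic, Nature \textbf{539}, 72 (2016).
\bibitem{Navon2019} N. Navon \emph{et al.}, Science \textbf{366}, 382 (2019).
\bibitem{ZLF} V. E. Zakharov, V. S. L'vov, and G. Falkovich, \emph{Kolmogorov Spectra of Turbulence I} (Springer, 1992).
\bibitem{Nazarenko} S. Nazarenko, \emph{Wave Turbulence} (Springer, 2011).
\bibitem{Zhu2024} Y. Zhu, G. Krstulovic, and S. Nazarenko, arXiv:2408.15163.
\bibitem{Zhu2023} Y. Zhu, B. Semisalov, G. Krstulovic, and S. Nazarenko, Phys. Rev. Lett. \textbf{130}, 133001 (2023).
\bibitem{Doki2025} I. Doki and M. Tsubota, J. Phys. Soc. Jpn. \textbf{94}, 033601 (2025); arXiv:2501.05002.
\bibitem{Takeuchi2010} H. Takeuchi, S. Ishino, and M. Tsubota, Phys. Rev. Lett. \textbf{105}, 205301 (2010).
\bibitem{Salman2009} H. Salman and N. G. Berloff, Physica D \textbf{238}, 1482 (2009).
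\bibitem{Rosenhaus2025} V. Rosenhaus, N. Vladimirova, and G. Falkovich, arXiv:2511.14068.
\bibitem{Zanaglia2026} L. Zanaglia \emph{et al.}, arXiv:2610.23061.
\bibitem{Fujisaka1983} H. Fujisaka and T. Yamada, Prog. Theor. Phys. \textbf{69}, 32 (1983).
\bibitem{Stanford2016} D. Stanford, J. High Energy Phys. \textbf{10} (2016) 009.
\bibitem{Barakat1987} R. Barakat, J. Opt. Soc. Am. A \textbf{4}, 1256 (1987).
\bibitem{BD} K. Bogdan and B. Dyda, Math. Nachr. \textbf{284}, 629 (2011).
\bibitem{FS} R. L. Frank and R. Seiringer, J. Funct. Anal. \textbf{255}, 3407 (2008).
\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels, \emph{Regular Variation} (Cambridge University Press, 1987), Sec.~1.5.
\end{thebibliography}

\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}
\onecolumngrid

\section*{Supplemental Material}
\setcounter{subsection}{0}
\makeatletter\renewcommand\p@subsection{}\makeatother

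\subsection{Stability near Equal Couplings}\label{s:pos}
We prove $\inf D/B>0$ in Result 1. Put $F_y=\int w_yf^2\dd\omega$. Equation~(\ref{eq:pairB}) gives $B_{yz}\le2F_y$.

Let $u=z-y$ and $j_0=\lceil\omega_D/u\rceil$. Since $f$ vanishes above $\omega_D$,
\begin{equation}
f(\omega)=\sum_{j=0}^{j_0-1}\big[f(\omega+ju)-f(\omega+(j+1)u)\big].
\end{equation}
The weight $w_y$ is nondecreasing, so the triangle inequality in $L^2(w_y\dd\omega)$ gives $F_y\le j_0^2D_{yz}$. Therefore
\begin{equation}
B\le2\|n\|_1\int F_y\,\cN(\dd y),\qquad D\ge\int e(y)F_y\,\cN(\dd y),\qquad e(y)=\int_y^{\omega_D}\frac{n(z)\,\dd z}{\lceil\omega_D/(z-y)\rceil^{2}} .
\end{equation}
Write $\cN(\lambda)$ for the mass of $\cN$ on $[0,\lambda]$. If $\nu>0$, then $F_y\le F_0$ gives
\[
D/B\ge\frac{\nu\,e(0)}{2\|n\|_1\,\cN(\omega_D)}>0 .
\]
If $\nu=0$, then $2E/\sqrt{\omega_D}\le F_y\le2E/\sqrt y$ gives
\[
D/B\ge\frac{\int e\,\dd\cN}{2\|n\|_1^2\sqrt{\omega_D}}>0 .
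\]

\subsection{Critical Coupling for an Exact Power Law}\label{s:hardy}
We use the ground-state representation method \cite{BD,FS}. For symmetric kernels and any $h>0$, expanding the squares gives
\begin{equation}
Q[f]=\int f^2\,\frac{\cL h}{h}\,\dd\omega-\frac12\iint(J+\kappa K)\,hh'\Big(\frac fh-\frac{f'}{h'}\Big)^2\dd\omega\,\dd\omega' .
\label{eq:gsr}
\end{equation}
Thus $Q[f]\le0$ if $\cL h\le0$ on the support of $f$. In Result 2, trial functions are Lipschitz with compact support in $(0,\infty)$.

Choose $h=\omega^{-\beta}$ with $\beta=(1-\alpha)/2$. In the three-wave model, $J=\nu n(|\omega-\omega'|)$ and $K=\nu n(\omega+\omega')$, so
\begin{gather}
\frac{\cL h}{h}=\nu\omega\int_0^\infty n(\omega v)\,W_\kappa(v)\,\dd v,\label{eq:Lh}\\
W_\kappa(v)=(1+v)^{-\beta}-1+\begin{cases}(1-v)^{-\beta}-1,&v<1,\\ \kappa\,[1+(v-1)^{-\beta}],&v>1.\end{cases}
\end{gather}
Let $\mathrm B$ be Euler's beta function, continued analytically, and put $\bar\beta=1-\beta=(1+\alpha)/2$. For $0<\alpha<1$,
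\begin{gather}
\int_0^\infty\frac{(1+v)^{-\beta}-1}{v^{1+\alpha}}\dd v=\mathrm B(-\alpha,\bar\beta),\qquad
\int_0^1\frac{(1-v)^{-\beta}-1}{v^{1+\alpha}}\dd v=\mathrm B(-\alpha,\bar\beta)+\frac1\alpha,\nonumber\\
\int_1^\infty\frac{1+(v-1)^{-\beta}}{v^{1+\alpha}}\dd v=\frac1\alpha+\mathrm B(\bar\beta,\bar\beta)=b_\alpha .
\end{gather}
By the duplication formula, the first two integrals add up to $-d_\alpha$. Hence
\begin{equation}
\Phi:=\int_0^\infty v^{-1-\alpha}W_\kappa(v)\,\dd v=\kappa b_\alpha-d_\alpha .
\end{equation}
The constant $d_\alpha>0$ is the sharp constant of Bogdan and Dyda \cite{BD} in the half-line inequality $\frac12\iint(f-f')^2|\omega-\omega'|^{-1-\alpha}\ge d_\alpha\int f^2\omega^{-\alpha}$. The constant $b_\alpha$ comes from a Hilbert-type inequality with the same extremal power.

Let $Q_\alpha=\kappa B_\alpha-D_\alpha$ be the form for $\nu=1$ and $n=\omega^{-1-\alpha}$. If $\Phi\le0$, Eq.~(\ref{eq:gsr}) gives $Q_\alpha\le0$. If $\Phi>0$, take $\varphi=\omega^{-\beta}\chi(\ln\omega/\Lambda)$ with $\chi\ge0$ smooth and compactly supported. The first term of Eq.~(\ref{eq:gsr}) is then $\Phi\Lambda\int\chi^2$. In the variable $\tau=\ln(\omega/\omega')$, the kernel of the second term is
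\[
|2\sinh(\tau/2)|^{-1-\alpha}+\kappa\,[2\cosh(\tau/2)]^{-1-\alpha}.
\]
It has a finite second moment, so the second term is $O(1/\Lambda)$. Thus $Q_\alpha[\varphi]>0$ for large $\Lambda$, and the best constant in Eq.~(\ref{eq:hardy}) is $d_\alpha/b_\alpha$.

\subsection{Universality of the Critical Coupling}\label{s:univ}
We prove Result 2 using the following standard facts on regular variation \cite{BGT}. Put $n^*(u)=\sup_{z\ge u}n(z)$, and let $\lambda\to\infty$.

(a) We have $n^*(\lambda)\sim n(\lambda)$, and $n(\lambda v)/n(\lambda)\to v^{-1-\alpha}$ locally uniformly in $v>0$. For every $\epsilon>0$, this ratio is at most $2v^{-1-\alpha}\max(v^\epsilon,v^{-\epsilon})$ once $\lambda$ and $\lambda v$ are large (Potter's bound).

(b) If $G$ is regularly varying with index below $-1$, then $\int_\lambda^\infty G=O(\lambda G(\lambda))$ (Karamata's theorem).

(c) The function $\cN(\lambda)$ is slowly varying. When the second term of Eq.~(\ref{eq:N}) is present, $\lambda^{3/2}n(\lambda)=o(\cN(\lambda))$.

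Suppose that $G(v)$ is locally integrable, $O(v^2)$ at zero, and bounded at infinity. By (a) and dominated convergence,
\begin{equation}
\int_0^\infty n^*(\lambda v)G(v)\,\dd v=n(\lambda)\Big[\int_0^\infty v^{-1-\alpha}G(v)\,\dd v+o(1)\Big].
\label{eq:rv}
\end{equation}
The region of bounded $\lambda v$, where Potter's bound is unavailable, contributes only $O(\lambda^{-3})$.

\emph{Part (i).} Here $\Phi>0$. Fix $\varphi\ge0$ with $Q_\alpha[\varphi]>0$, and set $f_\lambda(\omega)=\varphi(\omega/\lambda)$ and $Z_\lambda=\lambda^2n(\lambda)\cN(\lambda)$. The function $G(v)=\int_0^\infty[\varphi(x+v)-\varphi(x)]^2\dd x$ is at most $C\min(v^2,1)$. Splitting Eq.~(\ref{eq:pair}) at $y=\lambda$ and using $w_y\le1$, we get
\begin{equation}
D[f_\lambda]\le\lambda^2\cN(\lambda)\int_0^\infty n^*(\lambda v)G(v)\,\dd v+C\lambda\int_{y>\lambda}\cN(\dd y)\int_y^\infty n(z)\,\dd z .
\end{equation}
The last term is absent in the three-wave model. Otherwise it is $O(\lambda^{7/2}n(\lambda)^2)=o(Z_\lambda)$ by (b) and (c). Equation~(\ref{eq:rv}) now gives $\limsup D[f_\lambda]/Z_\lambda\le D_\alpha[\varphi]$.

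In $K(\lambda x,\lambda x')$, keep only $y\le\eta\lambda$ with $\eta<\min(x,x')$, so that $w_y=1$. By (a) and (c),
\[
\liminf\frac{K(\lambda x,\lambda x')}{n(\lambda)\cN(\lambda)}\ge(x+x')^{-1-\alpha}.
\]
Fatou's lemma gives $\liminf B[f_\lambda]/Z_\lambda\ge B_\alpha[\varphi]$. Hence $Q[f_\lambda]>0$ for all large $\lambda$.

\emph{Part (ii).} Here $\Phi<0$. By Eq.~(\ref{eq:gsr}), it suffices to prove that, as $\omega\to\infty$,
\begin{equation}
\cL h/h\le\omega\,n(\omega)\cN(\omega)\,[\Phi+o(1)] .
\label{eq:super}
\end{equation}
Because $w_y$ is nondecreasing and $h$ is decreasing, the $J$ term of $\cL h/h$ is at most
\begin{equation}
\omega\int\cN(\dd y)\,w_y(\omega)\int_0^\infty n(y+\omega v)\,W_0(v)\,\dd v .
\end{equation}
The function $W_0$ is positive for $v<1$, by convexity, and negative for $v>1$. We treat three regions.

For $v<1$ and $y\le\omega$, use $n(y+\omega v)\le n^*(\omega v)$ and Eq.~(\ref{eq:rv}). For $v<1$ and $y>\omega$, the contribution is at most $C\omega^{3/2}\int_\omega^\infty n\,n^*\dd y=o(\omega n\cN)$, and it is absent in the three-wave model. For $v>1$, keep only $y\le\eta\omega$, apply Fatou's lemma to $-W_0$, and let $\eta\to0$. Together these bound the $J$ term by $\omega n\cN\,[-d_\alpha+o(1)]$.

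For the $K$ term, put $\Sigma=\omega+\omega'$ and split the integral at $y=\eta\Sigma$:
\begin{equation}
K\le\cN(\Sigma)\,n^*\big((1-\eta)\Sigma\big)+\big[\cN(\Sigma/2)-\cN(\eta\Sigma)\big]\,n^*(\Sigma/2).
\end{equation}
Since $\cN$ is slowly varying and $\eta$ is arbitrary, $K\le[1+o(1)]\,\cN(\Sigma)n(\Sigma)$ as $\Sigma\to\infty$. Potter's bound for $\cN n$ then bounds the $K$ term by $\omega n\cN\,[\kappa b_\alpha+o(1)]$. This proves Eq.~(\ref{eq:super}).

\emph{Part (iii).} Let $\Phi\le0$. The function $W_\kappa$ is positive on $(0,1)$ and strictly decreasing on $(1,\infty)$. It must take negative values because $\Phi\le0$, so it changes sign exactly once, at some $v_0$. For nondecreasing $\ell$, we have $[\ell(\omega v)-\ell(\omega v_0)]W_\kappa(v)\le0$ for all $v$. Equation~(\ref{eq:Lh}) gives
\begin{equation}
\cL h/h\le\nu\,\omega^{-\alpha}\ell(\omega v_0)\,\Phi\le0
\end{equation}
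at every frequency, and stability follows from Eq.~(\ref{eq:gsr}). The converse is part (i).

\subsection{Trial Function for a Finite Inertial Range}\label{s:window}
In the three-wave model, rescale so that $\omega_D=\nu=1$. Let $n=\omega^{-3/2}$ on $(1/64,1)$ and $n=0$ elsewhere. For $f=\max(1-\omega,0)$, Eqs.~(\ref{eq:pair}) and (\ref{eq:pairB}) give $D_{0z}=z^2-2z^3/3$ and $B_{0z}=z(2-z)^2/2$. Therefore
\begin{equation}
D=\Big[\tfrac23z^{3/2}-\tfrac4{15}z^{5/2}\Big]_{1/64}^1\simeq0.3987,\qquad
B=\Big[4z^{1/2}-\tfrac43z^{3/2}+\tfrac15z^{5/2}\Big]_{1/64}^1\simeq2.3693,
\end{equation}
and $\gamma_c\ge1-\sqrt{D/B}>0.589$.

\subsection{Classification of Steady Cascades}\label{s:two}
We derive Eq.~(\ref{eq:M}). Put $P=n+f$ and $\cN_P(x)=\nu+\int_0^x\sqrt y\,P\,\dd y=O(\ln x)$. Integrals over $n$ include the condensate according to Eq.~(\ref{eq:N}). A term with two condensate legs occurs only in $\cC[f,n;f,n]$, where it is multiplied by $f(\omega)-f(\omega)$ and is omitted. Define
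\begin{gather}
M[q,r]=\iint\min(\sqrt x,\sqrt y)\,q(x)r(y)\,\dd x\,\dd y,\\
I(\omega)=\iint_{\max(x,y)>\omega/4}\min(\sqrt x,\sqrt y)\,P(x)P(y)\,\dd x\,\dd y=2\int_{\omega/4}^\infty P\,\cN_P\,\dd x=O(\omega^{-1/2}\ln\omega).
\end{gather}
The constants $M[q,r]$ are finite for $q,r\in\{n,f\}$, and $M[f,n]=M$.

Let $A_j$, for $j=2,3$, be the region $\omega_1,\omega_j\le\omega/4$. The integrand of Eq.~(\ref{eq:C}) consists of four monomials. We discard $pr_2s_3$ everywhere, $pq_1r_2$ outside $A_2$, $pq_1s_3$ outside $A_3$, and $q_1r_2s_3$ outside $A_2\cup A_3$.

Each discarded term has a factor that is $O(\omega^{-3/2})$. In the first three cases it is $p$. In the last case it is whichever of $r_2$ and $s_3$ has the larger argument, since $\omega_2+\omega_3\ge\omega$. Use the arguments of the other two factors as integration variables; the Jacobian is one. At least one of these arguments exceeds $\omega/4$, so each discarded term is $O(\omega^{-3/2}I)=O(\omega^{-2}\ln\omega)$. What remains is
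\begin{equation}
\int_{A_2}S\,q_1r_2\,(s_3-p)+\int_{A_3}S\,q_1s_3\,(r_2-p).
\end{equation}

On $A_2$ we have $S=\min(\sqrt{\omega_1},\sqrt{\omega_2})$ and $|s_3-s(\omega)|\le C\omega^{-5/2}\max(\omega_1,\omega_2)$. Replacing $s_3$ by $s(\omega)$ thus costs at most
\[
C\omega^{-5/2}\,\cN_P(\omega)\int_0^\omega xP(x)\,\dd x=O(\omega^{-2}\ln\omega).
\]
Extending the integral from $A_2$ to all $\omega_1,\omega_2$ costs $O(\omega^{-3/2}I)$. The region $A_3$ is treated in the same way. Hence
\begin{equation}
\cC[p,q;r,s]=M[q,r]\,(s-p)+M[q,s]\,(r-p)+O(\omega^{-2}\ln\omega).
\end{equation}
The leading terms of $\cC[f,f;f,f]$, $\cC[f,n;f,n]$, and $\cC[f,f;n,n]$ are $0$, $M(n-f)$, and $2M(n-f)$, respectively. Substituting them in Eq.~(\ref{eq:wke}) gives Eq.~(\ref{eq:M}). Keeping only the terms proportional to $\nu$ gives the same statement in the three-wave model, with $M=\nu\int f$.

\subsection{Density Separation Parameter}\label{s:sep}
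Average over the phase of $b$ and use $X^{-2}=\int_0^\infty\tau e^{-\tau X}\dd\tau$. This gives
\begin{equation}
\langle m^2\rangle=2\int_0^\infty\tau\,\big\langle|a|^2e^{-\tau|a|^2}\big\rangle\big\langle|b|^2e^{-\tau|b|^2}\big\rangle\,\dd\tau .
\end{equation}
Since $m$ is invariant under a common rescaling of $a$ and $b$, we set $\sigma_n=\sigma_f=1$ and $\rho=\mu$. Then
\[
\langle e^{-\tau|a|^2}\rangle=\frac{e^{-\mu\tau/(1+\tau)}}{1+\tau},\qquad\langle e^{-\tau|b|^2}\rangle=\frac1{1+\tau}.
\]
Differentiating and substituting $u=\tau/(1+\tau)$, we obtain
\begin{equation}
\langle m^2\rangle=2\int_0^1u(1-u)\,[1+\mu(1-u)]\,e^{-\mu u}\dd u .
\end{equation}
Integrating the term proportional to $\mu$ by parts gives Eq.~(\ref{eq:m2}). Explicitly,
\begin{equation}
\langle m^2\rangle=\frac2\mu-\frac6{\mu^2}+\frac8{\mu^3}-e^{-\mu}\Big(\frac2{\mu^2}+\frac8{\mu^3}\Big)=\frac13-\frac{\mu^2}{60}+O(\mu^3).
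\end{equation}
Its derivative, $-2\int_0^1u(1-u)(1-2u)e^{-\mu u}\dd u$, is negative for $\mu>0$, as is seen by pairing $u$ with $1-u$. Because $|m|\le1$, the average is continuous in $\rho/\sigma_n$ and $\sigma_f/\sigma_n$. This justifies the wide-cascade limit in the main text.

\end{document}
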